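\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mW}{{\mathcal W}}
\newcommand{\mJ}{{\mathcal J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Divergence of Waterman's method]{Divergence of Waterman's T-matrix method for smooth dielectric bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the question whether Waterman's null-field method converges for all smooth scatterers. For any frequency and any positive refractive index different from one, the truncated T-matrices of a generic smooth star-shaped body of revolution have no limit, not even in the weak operator topology. This holds both for Maxwell's equations and for the acoustic transmission problem, in exact arithmetic, and includes strictly convex bodies arbitrarily close to a ball. The proof constructs trial functions which the truncated equations almost fail to detect, and turns them into sources by a small deformation of the boundary.
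\end{abstract}

\keywords{Null-field method, extended boundary condition method, T-matrix, Maxwell scattering}

\maketitle

\section{Introduction}

The transition matrix of a bounded scatterer $\Omega\subset\R^3$ is the linear map $T:\alpha\mapsto\beta$ between the coefficients in the expansion
$$
  U=\sum_n(\alpha_nu_n+\beta_nv_n)
$$
of the total field outside a large ball. Here $u_n$ and $v_n$ are the regular and the outgoing multipoles with wave number $k$, built on a real orthonormal basis of spherical harmonics. Suppose that $\Omega$ contains the origin and is filled with a homogeneous medium with wave number $\kappa>0$, and that $U$ and $\partial_\nu U$ are continuous across $\Gamma=\partial\Omega$. Waterman's method \cite{W65,W69,W71}, also called the null-field method or the extended boundary condition method, expands the interior field in the regular multipoles $\hat u_m$ with wave number $\kappa$. One forms the matrix $Q_N$ with entries
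$$
  \int_\Gamma(v_n\partial_\nu\hat u_m-\hat u_m\partial_\nu v_n)\,dS,
$$
keeping the multipoles of degree at most $N$, and approximates $T$ by
\begin{equation}\label{eq:waterman}
  T_N=-(\re Q_N)\,Q_N^{-1},
\end{equation}
where the real part is taken entrywise. With vector multipoles, this formula is a standard tool for computing light scattering by dielectric particles, above all by bodies of revolution. See \cite{MTL}.

In this paper we show that smoothness of $\Gamma$ does not make $T_N$ converge. Fix any positive wave numbers $k\ne\kappa$. Theorems~\ref{thm:main} and \ref{thm:maxwell} state that for all $C^\infty$ star-shaped bodies of revolution outside a meagre set, all the matrices $Q_N$ are invertible, but $T_N$ has no limit in the weak operator topology on $\ell_2$, and
\begin{equation}\label{eq:error}
  \limsup_{N\to\infty}\|T_N-T\|\ge1.
\end{equation}
This holds in the acoustic as well as in the electromagnetic case. To appreciate \eqref{eq:error}, recall that $\|T\|\le1$ since $I+2T$ is unitary, and that $\|T\|$ is small when the body is small or $\kappa$ is close to $k$.

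The mechanism is easiest to see for harmonic functions in the complex plane, where the trial functions are polynomials in $z$ and the test functions are polynomials in $1/z$, both of degree $N$. Let $z=1$ be the point of $\overline\Omega$ farthest from the origin. A test function which is bounded outside $\Omega$ is bounded on the unit circle, so it oscillates with frequency at most $N$ near $z=1$. Typically, however, $\Omega$ also fits in a smaller disk $|z-c|\le1-c$, and then the trial function
$$
  F(z)=\Big(\frac{z-c}{1-c}\Big)^N
$$
peaks at $z=1$ with frequency $N/(1-c)>N$. Hence $F$ is almost orthogonal on $\Gamma$ to every test function, and we can add a huge multiple of $F$ to an approximate solution at almost no cost. A tiny displacement $h$ of the boundary then acts as a surface source with density proportional to $hF$, and this source changes the far field by an amount which is not small. Since we have no bound on $Q_N^{-1}$, an approximate solution proves nothing by itself. We therefore use a second small displacement to make the truncated equations hold exactly.

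The convergence of \eqref{eq:waterman} has been under discussion since the method was introduced, and we refer to Martin \cite[Ch.~7]{M} for a survey. The infinite system of null-field equations is uniquely solvable for the exterior problems of acoustics, see Colton and Kress \cite{CK0}, so the difficulty lies in the truncation. Sufficient conditions for convergence were given by Kristensson, Ramm and Str\"om \cite{KRS}, and Dallas \cite{D} proved convergence of the far field for sound-hard ellipsoids. In the optics literature, the range of applicability of the method has been related to the singularities of the analytically continued fields, on the basis of asymptotic and numerical evidence. See Farafonov and Il'in \cite{FI}. That work points towards divergence for non-analytic boundaries, but we are not aware of an earlier proof of divergence for a smooth body. Our proof uses that the body is penetrable and that $\kappa$ is real. It makes no claim about perfect conductors, absorbing bodies or analytic boundaries, nor about a single prescribed plane wave.

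\section{Multipoles and null-field equations}\label{sec:setup}

This section sets up the scalar problem with axial symmetry. We work in $\R^d$ with $d\ge3$ odd, since Maxwell's equations will lead to $d=5$. The wave numbers $k\ne\kappa$ are positive and fixed.

Write $x=r\omega$ with $|\omega|=1$, $x_d=r\cos\theta$ and $s=r\sin\theta$, where $0\le\theta\le\pi$. A function of $r$ and $\theta$ only is called zonal. Let $\mP$ be the set of positive, even, $2\pi$-periodic smooth functions $\rho(\theta)$. With the $C^\infty$ topology, this is a Baire space. A profile $\rho\in\mP$ defines the smooth domain $\Omega=\{r<\rho(\theta)\}$, with boundary $\Gamma$ and outward unit normal $\nu$.

Let $Y_\ell$, $\ell\ge0$, be the real zonal spherical harmonics, normalised in $L_2(S^{d-1})$. Let $j_\ell(t)$ and $y_\ell(t)$ be $t^{1-d/2}$ times the Bessel functions of the first and second kind of order $\ell+d/2-1$, and set
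$$
  u_\ell=j_\ell(kr)Y_\ell,\quad w_\ell=y_\ell(kr)Y_\ell,\quad v_\ell=u_\ell+iw_\ell,\quad \hat u_\ell=j_\ell(\kappa r)Y_\ell .
$$
The trial space $\mR_N$ is the span of $\hat u_0,\ldots,\hat u_N$. Since the order is a half-integer, the power series give
\begin{equation}\label{eq:series}
  j_\ell(t)=A_\ell\,t^\ell\,\tilde\jmath_\ell(t^2),\qquad y_\ell(t)=B_\ell\,t^{2-d-\ell}\,\tilde y_\ell(t^2).
\end{equation}
Here $\tilde\jmath_\ell$ and $\tilde y_\ell$ are entire, equal $1$ at the origin, and tend to $1$ locally uniformly as $\ell\to\infty$, while $A_\ell$ and $1/B_\ell$ decay faster than any exponential. The polynomial $r^\ell Y_\ell$ is bounded by $C^{\ell+1}$ on each bounded subset of $\C^d$.

We use the bilinear form
$$
  a_\rho(U,V)=c_0\int_\Gamma(V\partial_\nu U-U\partial_\nu V)\,dS,\qquad c_0=\tfrac\pi2k^{d-2},
$$
normalised so that $a_\rho(w_\ell,u_m)=\delta_{\ell m}$. If $U$ and $V$ solve the Helmholtz equations with wave numbers $\kappa$ and $k$ respectively, then Green's formula gives
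\begin{equation}\label{eq:variation}
  a_{\rho+h}(U,V)-a_\rho(U,V)=\gamma\int_{S^{d-1}}\int_\rho^{\rho+h}UV\,r^{d-1}\,dr\,d\omega,
\end{equation}
where $\gamma=c_0(k^2-\kappa^2)\ne0$.

For $U\in\mR_N$, define sequences $\alpha^N_\rho(U)$ and $\beta^N_\rho(U)$ with entries
$$
  \alpha^N_\rho(U)_\ell=i\,a_\rho(U,v_\ell),\qquad \beta^N_\rho(U)_\ell=-i\,a_\rho(U,u_\ell),\qquad \ell\le N,
$$
and zero for $\ell>N$. The matrix of $\alpha^N_\rho$ is a constant multiple of $Q_N$. When it is invertible, \eqref{eq:waterman} means that
\begin{equation}\label{eq:TN}
  T_N(\rho)\,\alpha^N_\rho(U)=\beta^N_\rho(U),\qquad U\in\mR_N.
\end{equation}
We extend $T_N$ by zero to an operator on $\ell_2$.

For $\rho\equiv1$ the matrix $Q_N$ is diagonal. Its diagonal entries are non-zero, because $j_\ell$ and $y_\ell$ have non-zero Wronskian and $j_\ell(\kappa)$, $j_\ell'(\kappa)$ are not both zero. Since $\det Q_N$ is continuous on the convex set $\mP$ and real analytic along segments, the set $\mP_0$ of profiles for which all $Q_N$ are invertible is a dense $G_\delta$. Each $T_N$ is continuous on $\mP_0$.

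We next recall the exact problem. See \cite[Ch.~3 and 8]{CK}, where the proofs apply in any dimension. With $\Phi$ the outgoing fundamental solution of $-\Delta-k^2$, let
$$
  KU(x)=(\kappa^2-k^2)\int_\Omega\Phi(x-y)U(y)\,dy .
$$
Then $I-K$ is invertible on $C(\overline\Omega)$, and on $C(\overline B)$ for any ball $B\supset\overline\Omega$. On the latter space it is norm continuous in $\rho$. The total field with incident wave $u_\ell$ is $U_\ell=(I-K)^{-1}u_\ell$, and $T(\rho)$ is norm continuous in $\rho$.

Let $\psi$ be a smooth zonal function on $\Gamma$. By a \emph{field with source} $\psi$ \emph{and data} $\alpha,\beta\in\ell_2$ we mean a continuous zonal function $U$ on $\R^d$ with the following properties. Its restrictions $U^+$ to $\Omega$ and $U^-$ to the exterior are smooth up to $\Gamma$, and solve the Helmholtz equations with wave numbers $\kappa$ and $k$. Moreover $\partial_\nu U^+-\partial_\nu U^-=\psi$, and $U=\sum(\alpha_\ell u_\ell+\beta_\ell v_\ell)$ for large $r$. The functional
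$$
  L_U(V)=a_\rho(U^+,V)-c_0\int_\Gamma\psi V\,dS=a_\rho(U^-,V)
$$
can be evaluated on a large sphere, which gives the null-field equations
\begin{equation}\label{eq:nullfield}
  \alpha_\ell=iL_U(v_\ell),\qquad\beta_\ell=-iL_U(u_\ell).
\end{equation}
If $\psi=0$, then $\beta=T\alpha$.

\begin{ex}\label{ex:source}
Let $\psi$ be real, and let $G$ be $(I-K)^{-1}$ applied to the single layer potential of $\psi$. This is the outgoing field with source $\psi$, so its data have the form $(0,g)$. The form $a_\rho$ vanishes on a pair of outgoing solutions, and also on a pair of interior solutions. Hence
\begin{equation}\label{eq:g}
  g_\ell=-i\,a_\rho(G^-,U_\ell)=ic_0\int_\Gamma\psi\,U_\ell\,dS .
\end{equation}
Using $\overline{v_\ell}=2u_\ell-v_\ell$, we find that
\begin{align*}
  \re G&\quad\text{has source $\psi$ and data }\big(\bar g,\ \tfrac12(g-\bar g)\big),\\
  \im G&\quad\text{has source $0$ and data }\big(i\bar g,\ -\tfrac i2(g+\bar g)\big).
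\end{align*}
The second line shows that $T\bar g=-\tfrac12(g+\bar g)$. For $\re G$ we therefore have $\beta-T\alpha=g$, which has the same norm as $\alpha$.
\end{ex}

\section{Polynomial estimates for multipoles}

This section collects the approximation and Markov estimates that we need. We fix $\rho\in\mP$ and rescale so that $\max\rho=1$. Constants may depend on $\rho$, $k$, $\kappa$ and $d$, but never on $N$, which is assumed large.

Results like the following are known, see Moiola, Hiptmair and Perugia \cite{MHP2}. We give a short proof by a classical summation method.

\begin{prop}\label{prop:approx}
Let $U\in C^\infty(\overline\Omega)$ be zonal, with $\Delta U+\kappa^2U=0$. Then the distance from $U$ to $\mR_N$ in $C^1(\overline\Omega)$ is $O(N^{-M})$ for every $M$.
\end{prop}

\begin{proof}
On a star-shaped domain, the Vekua transforms \cite{MHP1} are mutually inverse maps between harmonic functions and solutions of the Helmholtz equation. Both have the form $H\mapsto H(x)+\int_0^1m(x,t)H(tx)\,dt$, with $m$ radial and smooth in $x$, uniformly in $t$. They match $r^\ell Y_\ell$ with a multiple of $\hat u_\ell$. So it suffices to approximate a zonal harmonic function $H\in C^\infty(\overline\Omega)$ by combinations of its homogeneous Taylor terms of degree at most $N$.

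For $x\in\overline\Omega$ and $0\le t_0<1$ we have $\dist(t_0x,\Gamma)\ge c(1-t_0)$. By interior analyticity, $\phi(t)=H(tx)$ extends holomorphically to the union $D$ of the disks $|t-t_0|<c'(1-t_0)$, and each derivative of $\phi$ is bounded on $D$ uniformly in $x$. For small $b>0$, the function $\sigma(\zeta)=1-(1-\zeta)^b$ maps the unit disk into $D$, and $\sigma(0)=0$. The Taylor polynomial of degree $N$ of $\phi\circ\sigma$ therefore depends only on the Taylor coefficients of $\phi$ up to order $N$. It gives the values of $\phi$ at
$$
  t_j=1-jN^{-b/2}=\sigma(1-j^{1/b}N^{-1/2}),\qquad j=1,\ldots,n,
$$
with error $O(\sqrt N e^{-\sqrt N})$. Polynomial extrapolation from these values gives $\phi(1)$ with error $O(N^{-bn/2})$, and $n$ is arbitrary. The procedure is linear and independent of $x$. Applying it to $\phi(t)=t\nabla H(tx)$ gives the same bound for the gradient of the error.
\end{proof}

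\begin{cor}\label{cor:nozero}
The total fields $U_\ell$, $\ell\ge0$, have no common zero on $\Gamma$.
\end{cor}

\begin{proof}
Given $y\in\Gamma$, let $U=\cos\kappa(x_d-y_d)$. Then $(I-K)U\in C^\infty(\overline\Omega)$ solves the Helmholtz equation with wave number $k$. By Proposition~\ref{prop:approx} with $k$ in place of $\kappa$, it is a uniform limit of combinations of the $u_\ell$. Hence $U$ is a uniform limit of combinations of the $U_\ell$, and $U(y)=1$.
\end{proof}

Let $\mW_N$ be the real span of $w_\ell$, $\ell_0<\ell\le N$, with $\|w\|=\sup_\Gamma|w|$. The integer $\ell_0$ is fixed in the next proof. Let $\mV_N$ be the set of real test functions which consists of
\begin{itemize}
\item all $w\in\mW_N$ with $\|w\|\le1$,
\item the functions $w_0,\ldots,w_{\ell_0}$, and
\item all $\sum c_\ell u_\ell$ with real coefficients and $\sum c_\ell^2\le1$.
\end{itemize}

\begin{prop}\label{prop:markov}
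For $w=\sum c_\ell w_\ell\in\mW_N$ we have
\begin{equation}\label{eq:coeff}
  |c_\ell B_\ell|\,k^{-\ell}\le C\|w\|.
\end{equation}
If $V\in\mV_N$, or if $V\in\mR_N$ and $\sup_\Omega|V|\le1$, then for all $n\ge0$
\begin{equation}\label{eq:markov}
  |\nabla^nV(x)|\le C_nN^{3n}\qquad\text{when }\dist(x,\Gamma)\le N^{-3}.
\end{equation}
\end{prop}

\begin{proof}
The function $v=\sum c_\ell v_\ell$ is outgoing, and $\im v=w$. Well posedness of the exterior Dirichlet problem with continuous data gives $|v|\le C\sup_\Gamma|v|$ on $\{r\le3\}\setminus\Omega$. Expanding $v$ on the unit sphere and using \eqref{eq:series}, we get $|c_\ell B_\ell|k^{-\ell}\le C\sup_\Gamma|v|$ if $\ell_0$ is large. Increasing $\ell_0$, it follows that $\re v=\sum c_\ell u_\ell$ is at most $\frac12\sup_\Gamma|v|$ on $\Gamma$. Thus $\sup_\Gamma|v|\le2\|w\|$. This proves \eqref{eq:coeff}, and shows that $|w|\le C\|w\|$ on $\{r\le3\}\setminus\Omega$.

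For \eqref{eq:markov}, suppose that $g$ is holomorphic and bounded by $C^N$ on the ball of radius $10$ in $\C^d$, and bounded by $C$ on a real ball $D\subset\{r<2\}$ of radius $1/N$. For large $C'$, the Taylor polynomial of degree $C'N$ differs from $g$ by at most $1$ on the complex ball of radius $5$. Markov's inequality on $D$, together with Chebyshev's bound along lines through its centre, gives $|\nabla^ng|\le C_nN^{3n}$ within distance $N^{-3}$ of $D$.

For $V\in\mR_N$ we take $g=V$ and $D\subset\Omega$ tangent to $\Gamma$. The bound $C^N$ follows from \eqref{eq:series} by expanding $V$ on a small sphere. For $V\in\mW_N$ and $y\in\Gamma$ we take $g=(r/|y|)^{2N+d-2}V$, and $D$ outside $\Omega$ and tangent at $y$. This $g$ is entire and has the required bound, by \eqref{eq:series} and \eqref{eq:coeff}. Leibniz' rule transfers the estimate from $g$ to $V$. The remaining elements of $\mV_N$ are uniformly bounded in a fixed complex neighbourhood of $\Gamma$.
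\end{proof}

\section{Spurious sources and divergence}

In this section we show that after an arbitrarily small change of the profile, the truncated equations cannot tell a field with a source from a genuine solution.

Call $\rho\in\mP$ \emph{admissible} if it is a polynomial in $\cos\theta$, attains its maximum over $[0,\pi]$ at only one point $\theta_0$, and has $\rho''(\theta_0)<0$. Admissible profiles are dense. Indeed, from a polynomial profile with a maximum at $\theta_0$ we may subtract a small multiple of $(\cos\theta-\cos\theta_0)^2$ if $0<\theta_0<\pi$, and of $1-\cos(\theta-\theta_0)$ otherwise.

\begin{prop}\label{prop:peak}
Let $\rho$ be admissible, with $\rho(\theta_0)=1$. There are $\eta,\epsilon>0$, zonal functions $F=F^{(N)}$ on $\R^d$, and $F_N\in\mR_N$, such that the following hold with
$$
  \lambda=(1+\eta)N,\qquad E(x)=\exp\big(\lambda(r\cos(\theta-\theta_0)-1)\big).
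$$
\begin{itemize}
\item[{\rm(i)}] $|\nabla^nF|\le C_nN^nE$ for all $n\ge0$. Each subinterval of $[0,\pi]$ of length $N^{-4}/2$ contains a $\theta$ such that $|F|\ge N^{-C}E$ at the corresponding points of $\Gamma$.
\item[{\rm(ii)}] $|\nabla^n(F-F_N)|\le C_ne^{-2\epsilon N}$ on a fixed neighbourhood of $\overline\Omega$.
\item[{\rm(iii)}] $|a_\rho(F_N,V)|\le Ce^{-2\epsilon N}$ for all $V\in\mV_N$.
\end{itemize}
\end{prop}

\begin{proof}
Let $x^0=\sin\theta_0\,e_1+\cos\theta_0\,e_d\in\Gamma$, and set
$$
  z=e^{-i\theta_0}(x_d+ix_1),\qquad f(x)=e^{\lambda(z-1)}e^{i\kappa x_2}.
$$
Then $\Delta f+\kappa^2f=0$ and $|f(x)|=e^{\lambda(x\cdot x^0-1)}$. Let $F$ be the average of $f$ over the orthogonal maps which fix $e_d$. We choose $\eta$ in the proof of (ii), and $\epsilon$ at the end.

\smallskip
(i) The upper bounds hold since $E(x)$ is the maximum of $|f|$ over the orbit of $x$. For the lower bound, we compute
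$$
  F=\exp\big(\lambda(e^{-i\theta_0}x_d-1)\big)\,\mJ(\mu s),\qquad \mu^2=\lambda^2e^{-2i\theta_0}+\kappa^2,
$$
where $\mJ(t)$ is $t^{(3-d)/2}J_{(d-3)/2}(t)$ normalised by $\mJ(0)=1$. The zero set $Z$ of $\mJ$ consists of simple, real and uniformly separated points, and Hankel's asymptotic formula gives
$$
  |\mJ(t)|\ge c\min(1,\dist(t,Z))\,(1+|t|)^{1-d/2}e^{|\im t|}.
$$
On $\Gamma$, the function $s=\rho\sin\theta$ is analytic and not constant, so it maps the given interval onto one of length at least $N^{-C}$. We can thus choose $\theta$ with $\dist(\mu s,Z)\ge N^{-C}$. Since $|\im\mu|=\lambda\sin\theta_0+O(1/\lambda)$, this proves (i).

\smallskip
(ii) Let $X\subset\C$ be the image of $\overline\Omega$ under $z$, let $z_1=e^{-2i\theta_0}$, and let $\delta(z)=\dist(z,\{1,z_1\})$. We have $|z|^2=r^2-x_2^2-\ldots-x_{d-1}^2$, and $r\le1-c(\theta-\theta_0)^2$ on $\overline\Omega$. Hence
$$
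  |z|\le1-c\,\delta(z)^2,\qquad z\in X.
$$
Take a polynomial $q_0$ of degree at most $3$ with $q_0(1)=0$ and $q_0'(1)=1$, which has a double zero at $z_1$ if $z_1\ne1$. For small $\tau>0$, put $q(z)=z^3+\tau q_0(z)$. Near $1$ we have $q=z^3(1-\tau+\tau z)+O(\tau|z-1|^2)$, and it follows that $|q|\le|z|^3+C\tau\delta^2$ on the closed unit disk. So $|q|\le1$ on $X$ when $\tau$ is small. We also take $\tau$ so small that the level curves $\gamma_t=\{|q|=e^t\}$, for small $t\ge0$, are strictly convex curves close to the unit circle. The curve $\gamma_0$ has a vertical tangent at $1$, where $q=1$ and $q'=3+\tau$. Therefore
$$
  \max_{\gamma_t}\re\zeta=1+\frac t{3+\tau}+o(t),\qquad t\to0.
$$

Choose $\eta>0$ with $(1+\eta)/(3+\tau)<(1-\eta)/3$, and let $J=\lfloor(1-\eta)N/3\rfloor$. Let $p$ be the polynomial of degree less than $3J$ which interpolates $e^{\lambda(z-1)}$ at the zeros of $q^J$. Hermite's formula, see \cite{Wal}, reads
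$$
  e^{\lambda(z-1)}-p(z)=\frac1{2\pi i}\int_{\gamma_t}\frac{q(z)^J}{q(\zeta)^J}\,\frac{e^{\lambda(\zeta-1)}}{\zeta-z}\,d\zeta .
$$
For a small fixed $t>0$, this is $O(e^{-cN})$ on a fixed neighbourhood of $X$. In particular $p$ is bounded near $0$, so its coefficients are at most $C^N$.

The function $p(z)e^{i\kappa x_2}$ solves the Helmholtz equation with wave number $\kappa$. By Taylor expansion of the second factor, it differs from a polynomial of degree $N$ by at most $C^N/\lfloor\eta N\rfloor!$ on $\{r\le3\}$. The part of its multipole expansion of degree greater than $N$ obeys the same bound in $L_2$ on each sphere. By interior estimates, that part is superexponentially small with all derivatives on $\{r\le2\}$. We define $F_N$ as the zonal average of the part of degree at most $N$, and obtain (ii) for small $\epsilon$.

\smallskip
(iii) Since $V$ and $\Gamma$ are zonal, $a_\rho(F,V)=a_\rho(f,V)$. By (ii) and \eqref{eq:markov}, it suffices to show that
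$$
  a_\rho(f,V)=c_0\int_{S^{d-1}}(V\nabla f-f\nabla V)(\rho\omega)\cdot(\rho^{d-1}\omega-\rho^{d-2}\nabla_\omega\rho)\,d\omega
$$
is exponentially small. Outside any fixed neighbourhood of $\omega=x^0$, the integrand is exponentially small by \eqref{eq:markov}. Near $x^0$ we use the coordinates $y=(\omega_2,\ldots,\omega_{d-1})$ and $\varphi=\arg z$, so that $z=r\sqrt{1-|y|^2}\,e^{i\varphi}$. In a small box $|\varphi|,|y|\le\delta_0$ the integrand is analytic in $\varphi$. We move the contour to $\varphi+i\sigma(\varphi)$, where $\sigma\ge0$ is small and smooth, vanishes at $\pm\delta_0$, and is positive at $0$.

On the new contour $r=\rho(\omega)$ is complex and close to $1$. The harmonics $Y_\ell$ and their gradients are trigonometric polynomials in $\varphi$ of degree at most $\ell+1$, bounded by $C(1+\ell)^C$ for real $\varphi$. So \eqref{eq:series} and \eqref{eq:coeff} give
$$
  |V|+|\nabla V|\le N^C\max(1,|r|^{-N})\,e^{N\sigma},\qquad V\in\mV_N.
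$$
Let $m=x\cdot x^0$, where $x\in\Gamma$ is the point before the shift. Then $m\le|x|\le1$. Since $\partial_\varphi\rho=0$ at $x^0$, the shift changes $\re z$ by $-\sigma(1+o(1))$ and $\log|r|$ by $o(1)\sigma$. Here $o(1)$ can be made as small as we like by shrinking $\delta_0$ and $\sup\sigma$, independently of $N$. The logarithm of the modulus of the integrand is therefore at most
\begin{multline*}
  C\log N-\lambda(1-m)+N\log(1/m)-\sigma\big(\lambda-N-o(1)N\big)\\
  \le C\log N-\tfrac12\eta N(1-m+\sigma).
\end{multline*}
As $1-m+\sigma$ has a positive minimum on the box, (iii) follows for small $\epsilon$.
\end{proof}

The next result is the main step.

\begin{prop}\label{prop:deform}
Let $\rho$ be admissible. There is a non-empty open interval $I\subset(0,\pi)$ with the following property. If $U$ is a real field with source $\psi\in C_0^\infty(I)$ and data $(\alpha,\beta)$, then there are $\rho_N\to\rho$ in $\mP$ and $P_N\in\mR_N$ such that
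$$
  \alpha^N_{\rho_N}(P_N)\to\alpha\quad\text{and}\quad\beta^N_{\rho_N}(P_N)\to\beta\qquad\text{in }\ell_2 .
$$
\end{prop}

\begin{proof}
We rescale so that $\max\rho=1$, and use the notation of Proposition~\ref{prop:peak}. Zonal functions on $\Gamma$ are regarded as functions of $\theta$. Choose $I$ so close to $\theta_0$ that $E\ge e^{-\epsilon N/2}$ on $I$. Let $M$ be a large integer. Only constants written $C_M$ will depend on $M$.

\smallskip
\emph{The trial function.} Divide $[0,\pi]$ into $N^4$ equal intervals $I_i$. By Proposition~\ref{prop:peak}(i), the middle fifth of $I_i$ contains a point $\theta_i$ where $|F|\ge N^{-C}E$. Define the weights
$$
  m_i=1+e^{\epsilon N}E(\theta_i).
$$
By Corollary~\ref{cor:nozero} and compactness, finitely many of the real fields $\re U_\ell$, $\im U_\ell$ have no common zero on $\Gamma$. Call them $H_1,\ldots,H_J$. For $t_j\in[0,1]$ and $\zeta\in[0,1]+i[0,1]$, let
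$$
  \tilde U=U+N^{-1}\sum_jt_jH_j,\qquad P=\tilde U+e^{\epsilon N}\re(\zeta F).
$$
Each $P(\theta_i)$ is an affine function of $(t,\zeta)$, whose gradient has length at least $N^{-C}m_i$. The parameters for which $|P(\theta_i)|$ is less than $N^{-5}$ times this length form a set of measure $O(N^{-5})$. We can therefore fix $(t,\zeta)$ so that $|P(\theta_i)|\ge N^{-C}m_i$ for all $i$.

Let $R_N\in\mR_N$ be a real approximation of $\tilde U^+$ given by Proposition~\ref{prop:approx}, applied to $U^+$ and the $H_j^+$, and set
$$
  P_N=R_N+e^{\epsilon N}\re(\zeta F_N)\in\mR_N.
$$
By Propositions~\ref{prop:markov} and \ref{prop:peak}, we have
\begin{equation}\label{eq:weights}
  |P_N(\theta_i)|\ge N^{-C}m_i,\qquad|\nabla^nP_N|\le C_nN^{3n}m_i,
\end{equation}
the latter at the points with $\theta\in I_i$ and $|r-\rho(\theta)|\le N^{-3}$. The same propositions show that
\begin{equation}\label{eq:residual}
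  \Big|a_\rho(P_N,V)-L_{\tilde U}(V)-c_0\int_\Gamma\psi V\,dS\Big|\le C_MN^{-M},\qquad V\in\mV_N.
\end{equation}

\smallskip
\emph{The deformations.} By \eqref{eq:weights}, we have $|P_N|\ge N^{-C}m_i$ on an interval of length $N^{-C}$ around $\theta_i$, which we take inside the middle third of $I_i$. Choose a smooth $b_i\ge0$ supported in this interval, with $\|b_i\|_{C^n}\le N^{C_n}$, such that the functional
$$
  \Lambda_i(V)=\int_{S^{d-1}}b_i\,V(\rho\omega)\,\rho^{d-1}\,d\omega
$$
satisfies $\Lambda_i(1)=1$. For a real vector $p=(p_i)$, define
$$
  h_p(\theta)=\sum_i\frac{p_i\,b_i(\theta)}{\gamma P_N(\theta)},
$$
and extend it to an even periodic function. By \eqref{eq:weights},
\begin{equation}\label{eq:hsize}
  \|h_p\|_{C^n}\le N^{C_n}\max_i|p_i|/m_i .
\end{equation}
As long as $|h_p|\le N^{-3}$, Taylor expansion in $r$ in \eqref{eq:variation} gives
\begin{equation}\label{eq:linear}
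  \Big|a_{\rho+h_p}(P_N,V)-a_\rho(P_N,V)-\sum_ip_i\Lambda_i(V)\Big|\le N^C\sum_i\frac{p_i^2}{m_i}
\end{equation}
for $V\in\mV_N$. Here we used that $|\partial_r(P_NVr^{d-1})|\le CN^3m_i$ over $I_i$.

\smallskip
\emph{Producing the source.} Cover the support of $\psi$ by non-overlapping blocks of $M$ consecutive intervals $I_i$, all contained in $I$. If $\phi$ is a real polynomial in $\theta$ of degree less than $M$, then $\Lambda_i(\phi)$ is a value of $\phi$ in the middle third of $I_i$. By Lagrange interpolation, $\sup|\phi|\le C_M\max_i|\Lambda_i(\phi)|$ on each block. By duality, the functional $\phi\mapsto-c_0\int_{\text{block}}\psi\phi\,dS$ on these polynomials equals $\sum p_i^0\Lambda_i$, summed over the block, where $\sum|p_i^0|\le C_M\int_{\text{block}}|\psi|\,dS$. By \eqref{eq:markov}, every $V\in\mV_N$ is within $C_MN^{-M}$ of such a polynomial on each block. Setting $p_i^0=0$ outside the blocks, we obtain
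\begin{equation}\label{eq:quadrature}
  \Big|\sum_ip_i^0\Lambda_i(V)+c_0\int_\Gamma\psi V\,dS\Big|\le C_MN^{-M},\qquad V\in\mV_N.
\end{equation}
Note that $\sum|p_i^0|\le C_M$, and that $m_i\ge e^{\epsilon N/2}$ whenever $p_i^0\ne0$.

\smallskip
\emph{Solving exactly.} Let $p=p^0+p'$, where $p'$ has Euclidean norm $|p'|\le N^{1-M}$. For large $M$ and $N$, \eqref{eq:hsize} gives $|h_p|\le N^{-3}$. Define a linear functional $e_{p'}$, continuous in $p'$, by
\begin{equation}\label{eq:defect}
  a_{\rho+h_p}(P_N,V)-L_{\tilde U}(V)=\sum_ip_i'\Lambda_i(V)+e_{p'}(V).
\end{equation}
Combining \eqref{eq:residual}, \eqref{eq:linear} and \eqref{eq:quadrature}, we have for large $M$ that
$$
  |e_{p'}(V)|\le C_MN^{-M}+N^C\big(C_Me^{-\epsilon N/2}+|p'|^2\big)\le C_MN^{-M},\qquad V\in\mV_N.
$$
By \eqref{eq:markov}, a function $w\in\mW_N$ varies by at most $C\|w\|/N$ on each $I_i$, so $\max_i|\Lambda_i(w)|\ge\frac12\|w\|$. Hence every real functional $e$ on $\mW_N$ can be written $e=\sum(\Theta e)_i\Lambda_i$, where the solution $\Theta e$ of least norm is linear in $e$ and $|\Theta e|\le2\|e\|$. For large $N$, the map $p'\mapsto-\Theta(e_{p'}|_{\mW_N})$ takes the ball $|p'|\le N^{1-M}$ into itself, and it has a fixed point by Brouwer's theorem. With this $p'$, let $\rho_N=\rho+h_p$.

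Now \eqref{eq:defect} vanishes for $V=w_\ell$, $\ell_0<\ell\le N$, and it is at most $C_MN^{3-M}$ for all $V\in\mV_N$. Its values at $w_\ell$ and at $u_\ell$, $\ell\le N$, therefore form two sequences which tend to zero in $\ell_2$. By \eqref{eq:nullfield}, the sequences $\alpha^N_{\rho_N}(P_N)$ and $\beta^N_{\rho_N}(P_N)$ differ by $o(1)$ in $\ell_2$ from the truncated data of $\tilde U$, and these tend to $\alpha$ and $\beta$. Finally, \eqref{eq:hsize} gives
$$
  \|\rho_N-\rho\|_{C^n}\le N^{C_n}\big(C_Me^{-\epsilon N/2}+N^{1-M}\big).
$$
Letting $M$ tend to infinity sufficiently slowly with $N$ completes the proof.
\end{proof}

It remains to pass from a sequence of bodies to a single body, which we do by Osgood's category argument.

\begin{thm}\label{thm:main}
Let $d\ge3$ be odd, and let $k\ne\kappa$ be positive. There is a residual set of profiles $\rho\in\mP$ for which all the matrices $Q_N$ are invertible, the sequence $T_N(\rho)$ does not converge in the weak operator topology on $\ell_2$, and
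$$
  \limsup_{N\to\infty}\|T_N(\rho)-T(\rho)\|\ge1 .
$$
\end{thm}

\begin{proof}
Since $\mP_0$ is dense, and $\alpha^N_\rho(P)$ and $\beta^N_\rho(P)$ are continuous in $\rho$ for fixed $N$ and $P$, we may assume that $\rho_N\in\mP_0$ in Proposition~\ref{prop:deform}. Then \eqref{eq:TN} applies to $P_N$.

For the lower bound, let $\rho$ be admissible. By \eqref{eq:g} and Corollary~\ref{cor:nozero}, there is a real $\psi\in C_0^\infty(I)$ with $g\ne0$. Apply Proposition~\ref{prop:deform} to the field $\re G$ from Example~\ref{ex:source}. Its data satisfy $\|\beta-T(\rho)\alpha\|=\|\alpha\|\ne0$, so
$$
  \liminf_{N\to\infty}\|T_N(\rho_N)-T(\rho_N)\|\ge1 .
$$
For each $n$, the set of $\rho\in\mP_0$ with $\sup_{N\ge n}\|T_N-T\|>1-1/n$ is therefore dense, and it is open in $\mP_0$. The intersection of these sets is residual.

For the weak divergence, consider the countably many closed subsets of $\mP_0$ defined by the conditions
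$$
  \sup_N\|T_N\|\le n,\qquad\text{or}\qquad\sup_{N,N'\ge n}|(T_N-T_{N'})_{\ell m}|\le1/j,
$$
with $n,j\ge1$ and $\ell,m\ge0$. Their boundaries in $\mP_0$ are nowhere dense. Let $\rho^*\in\mP_0$ lie on none of these boundaries, and suppose that $T_N(\rho^*)$ converges weakly to an operator $T_\infty$. By uniform boundedness, $\rho^*$ belongs to a set of the first kind. For all $\ell,m,j$, it belongs to a set of the second kind. It is an interior point of each of them, and each $T_n$ is continuous. It follows that
\begin{equation}\label{eq:osgood}
  T_{N_j}(\tilde\rho^j)\to T_\infty\ \text{weakly, whenever }N_j\to\infty\text{ and }\tilde\rho^j\to\rho^*\text{ in }\mP_0.
\end{equation}

Choose admissible profiles $\rho^j\to\rho^*$. On the $j$th boundary choose a smooth source $\psi^j\ge0$ with integral $1$, supported in a subinterval of length at most $1/j$ of the interval from Proposition~\ref{prop:deform}. Passing to a subsequence, we may assume that the supports tend to a point $\theta^*$. Let $G^j$ and $g^j$ be as in Example~\ref{ex:source}. On a fixed ball, the total fields $U_\ell$ for $\rho^j$ converge uniformly to those for $\rho^*$, and they are bounded by $C\sup|u_\ell|$. By \eqref{eq:g}, we conclude that $g^j\to g$ in $\ell_2$, where $g_\ell=ic_0U_\ell(\theta^*)$ is evaluated on the boundary for $\rho^*$. Corollary~\ref{cor:nozero} shows that $g\ne0$.

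Apply Proposition~\ref{prop:deform} to $\rho^j$ and $\re G^j$, and take $N=N_j$ sufficiently large. Then \eqref{eq:TN} and \eqref{eq:osgood} give
$$
  T_\infty\bar g=\tfrac12(g-\bar g).
$$
The same argument with $\im G^j$ gives
$$
  T_\infty\bar g=-\tfrac12(g+\bar g).
$$
Hence $g=0$, which is a contradiction.
\end{proof}

\section{Acoustic and Maxwell scattering in three dimensions}

We finally return to the full T-matrices in $\R^3$. In the acoustic case, rotation invariance shows that the zonal multipoles form a diagonal block of $Q_N$, $T_N$ and $T$. This block is the case $d=3$ of Section~\ref{sec:setup}.

For a non-magnetic dielectric, the electric field satisfies $\curl\curl\mathbf E=\kappa^2\mathbf E$ in $\Omega$ and $\curl\curl\mathbf E=k^2\mathbf E$ outside. The traces $\nu\times\mathbf E$ and $\nu\times\curl\mathbf E$ are continuous across $\Gamma$. Waterman's method \cite{W71} is \eqref{eq:waterman}, with the normalised vector multipoles $\mathbf M_{\ell m}$ and $\mathbf N_{\ell m}$, $1\le\ell\le N$, in place of the scalar ones, and with $Q_N$ the matrix of the form
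$$
  \mathbf a(\mathbf E,\mathbf W)=\int_\Gamma\nu\cdot(\mathbf W\times\curl\mathbf E-\mathbf E\times\curl\mathbf W)\,dS .
$$

\begin{thm}\label{thm:maxwell}
Let $k\ne\kappa$ be positive. For a residual set of profiles $\rho\in\mP$, the following hold for the body of revolution $\Omega\subset\R^3$, both for the acoustic and for the electromagnetic transmission problem. All the matrices $Q_N$ are invertible, the truncated T-matrices $T_N$ do not converge in the weak operator topology, and $\limsup\|T_N-T\|\ge1$.
\end{thm}

\begin{proof}
For a ball, $Q_N$ is diagonal. Up to non-zero factors, each diagonal entry is a non-trivial real combination of an outgoing radial function and its derivative, and so it is non-zero. As in Section~\ref{sec:setup}, all $Q_N$ are then invertible on a residual set. It remains to find a diagonal block to which Theorem~\ref{thm:main} applies, and we have already done so in the acoustic case.

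The form $\mathbf a$ and the transmission problem are invariant under the orthogonal maps which fix $e_3$. The multipoles $\mathbf M_{\ell0}$ span the fields which are fixed by the rotations and change sign under the reflections. They therefore form a diagonal block of $Q_N$, $T_N$ and $T$. These fields have the form $\mathbf E=s\,U(r,\theta)\,e_\varphi$, where $e_\varphi$ is the azimuthal unit vector. We regard $U$ as a zonal function on $\R^5$. Then
$$
  \curl\mathbf E=s^{-1}\nabla(s^2U)\times e_\varphi,\qquad\curl\curl\mathbf E=-s\,(\Delta_{\R^5}U)\,e_\varphi,
$$
and the transmission conditions say that $U$ and $\partial_\nu U$ are continuous. For $\mathbf W=sVe_\varphi$ we obtain
$$
  \mathbf a(\mathbf E,\mathbf W)=2\pi\int(V\partial_\nu U-U\partial_\nu V)\,s^3\,dl,
$$
where $dl$ is arc length on a meridian. This is a constant multiple of $a_\rho(U,V)$ for $d=5$. The regular multipole $\mathbf M_{\ell0}$ corresponds to a multiple of $r^{-3/2}J_{\ell+1/2}(kr)P_\ell'(\cos\theta)$, where $P_\ell$ now denotes the Legendre polynomial, and this is a multiple of $u_{\ell-1}$. With normalised angular parts, the factor is independent of $\ell$, and it is the same for the outgoing multipole. Hence this block of the electromagnetic $T_N$ is the scalar matrix $T_{N-1}$ for $d=5$, and similarly for $T$.
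\end{proof}

The strictly convex bodies form an open subset of $\mP$ which contains the balls. So there are smooth strictly convex counterexamples in every $C^\infty$ neighbourhood of a ball. For each body in Theorem~\ref{thm:maxwell}, there is an incident wave with square summable multipole coefficients whose computed far fields do not converge in $L_2(S^2)$. Moreover, up to a constant and unitary factors, the computed scattering amplitude is the integral kernel of $T_N$. As a function of the incident and observed directions, it therefore converges neither uniformly nor in $L_2(S^2\times S^2)$.

\end{document}
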